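\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\title{\bf A short proof of the reduction to dimension two\\ for $AH$ algebras with the ideal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract: Jiang proved that an $AH$ algebra with the ideal property and no dimension growth is an inductive limit of direct sums of dimension drop interval algebras and homogeneous algebras over spaces of dimension at most two with finite $H^2$. We give a short direct proof. It uses neither the earlier reduction to dimension three nor Gong's decomposition theorem. The main new ingredients are a general position argument for Hermitian matrices and one homotopy in $2\times2$ matrices.

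\bigskip
\noindent\textbf{\S1. Introduction}
\medskip

An $AH$ algebra is the limit $A$ of a system $(A_n,\phi_{n,m})$ in which each $A_n$ is a finite direct sum of algebras $A_n^i=P_{n,i}M_{[n,i]}(C(X_{n,i}))P_{n,i}$, for compact metric spaces $X_{n,i}$ and projections $P_{n,i}$. The system has no dimension growth if the dimensions of the $X_{n,i}$ are bounded. The limit has the ideal property if its closed two-sided ideals are generated by their projections. For $k\ge2$, let $T_{II,k}$ be a circle with a disc attached by the map $z\mapsto z^k$, and let
$$I_k=\{f\in C([0,1],M_k(\C)):\ f(0),f(1)\in\C1_k\}.$$
Denote by $\B$ the class of finite direct sums of full matrix algebras over $\C$, $C[0,1]$, $C(S^1)$, $C(T_{II,k})$ and $I_k$. Jiang [J, Theorems 3.1 and 3.2] showed that an $AH$ algebra with the ideal property and no dimension growth is an inductive limit of corners of algebras in $\B$. This covers the real rank zero case ([DG], [EGS]) and the simple case ([Li]), and it is the starting point of the classification in [GJL].

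The only proof known to us has three layers. The first is Gong's decomposition theorem [G, \S4]. The second is the reduction to dimension three, which Gong, Jiang, Li and Pasnicu derive from it in [GJLP1--2]. The third is [J], where the remaining spaces are removed by a further intertwining. That intertwining needs modified decomposition theorems, approximation lemmas from [EGS], and control of the weak variation of finite sets at every stage.

We pass from arbitrary finite complexes to $\B$ in one intertwining, without any of these results and without weak variation. The proof has three parts.
\begin{itemize}
\item[(1)] A small perturbation moves all but boundedly many eigenvalues of a homomorphism from $C(Y)$ into a fixed finite set $S\subset Y$. A homotopy which is stationary on $S$ then gives a decomposition. After boundedly many point evaluations are added, the homomorphism is approximately the sum of one which factors through $C[0,1]$ and one of bounded rank (Proposition 2.6).
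\item[(2)] After point evaluations are added, the identity of $C(Y)$ approximately factors through an algebra in $\B$ (Proposition 2.9). This is a $K$-theoretic argument, and it deals with the part of bounded rank.
\item[(3)] The ideal property supplies the point evaluations needed in (1) and (2) (Lemma 2.10).
\end{itemize}
The outside results used for Theorem 3.1 are the general facts listed in 2.2, none of which concerns $AH$ algebras. Earlier forms of the individual steps are credited where they occur.

Section 2 carries out (1)--(3) and combines them in Theorem 2.11. Section 3 deduces the main theorem.

\bigskip
\noindent\textbf{\S2. Preparation}

\head{2.1.} A \emph{complex} is a connected finite simplicial complex $Y$ in a Euclidean space, with a base point $y_0$, and $C_0(Y)$ is the ideal of functions vanishing at $y_0$. We fix an integer $d\ge1$. A \emph{block} is an algebra $PM_\bullet(C(W))P$, where $P$ is a projection and $W$ is a complex of dimension at most $d$. As in [J], $\bullet$ stands for an unspecified integer. Maps are extended entrywise to matrices without change of notation.

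An \emph{evaluation} is a finite direct sum $\eta$ of point evaluations $\ev_y:C(Y)\to\C$, and $|\eta|$ is the number of summands. For a projection $q$, we write $\eta\otimes q$ for $f\mapsto\eta(f)\otimes q$. As a summand of a map into matrices over a unital algebra $E$, $\eta$ means $\eta\otimes1_E$.

We write $\mu\approx_{F,\eps}\nu$ if $\|\mu(f)-\nu(f)\|<\eps$ for all $f\in F$. For maps into corners $pM_\bullet(E)p$ and $p'M_\bullet(E)p'$, we write $\mu\sim_{F,\eps}\nu$ if $v\mu v^*\approx_{F,\eps}\nu$ for some $v$ with $v^*v=p$ and $vv^*=p'$.

\head{2.2.} We use the universal coefficient theorem (UCT) of [RS] and the following facts.

(a) ([DNNP, 3.2], [T, Theorem 4.6].) Let $W$ be a complex of dimension at most $d$. Let $p$ be a projection and $b$ a positive element in $M_\bullet(C(W))$, with $\rank p+d\le\rank b(w)$ for all $w$. Then $p$ is equivalent to a projection in the hereditary subalgebra generated by $b$.

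(b) (See [ELP].) Finite dimensional algebras, $C[0,1]$, $C(S^1)$ and $I_k$ are semiprojective. In particular, asymptotic morphisms from them are eventually close to homomorphisms. Also, a homomorphism from one of them into the closure of an increasing union of subalgebras can be approximated by homomorphisms into those subalgebras.

(c) ([DL].) Let $E$ be separable and $Y$ a complex. Then $KK(C_0(Y),E)$ is the set of homotopy classes of asymptotic morphisms $C_0(Y)\to E\otimes\K$. By the Choi--Effros theorem, the asymptotic morphisms and homotopies can be taken to be completely positive contractions. For $I_k^0=\{f\in I_k:f(0)=0\}$, every element of $KK(I_k^0,E)$ is the class of a homomorphism $I_k^0\to M_\bullet(E)$.

(d) ([DN, \S3], based on [S].) If $Z$ and $Y$ are complexes and $\dim Z\le2$, every element of $KK(C_0(Z),C_0(Y))$ is the class of a homomorphism $C_0(Z)\to M_\bullet(C_0(Y))$. (Such homomorphisms represent connective $K$-theory, and the connective and periodic $K$-homology of $Z$ agree in positive degrees.)

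\medskip
The next lemma is a form of the stable homotopy lemma in [D, \S1] and is proved by the same shift trick. We shall also need its last assertion.

\head{Lemma 2.3.} Let $F=F^*\subset C(Y)$ be finite. Let $\mu_s:C(Y)\to E$, $s\in[0,1]$, be a point-norm continuous path of unital completely positive maps such that $\|\mu_s(f^*f)-\mu_s(f)^*\mu_s(f)\|<\eps^2$ for all $s$ and all $f\in F$. Then there are an evaluation $\eta$ and a unitary $u\in M_{1+|\eta|}(E)$ with
$$u(\mu_0\oplus\eta)u^*\approx_{F,10\eps}\mu_1\oplus\eta .$$
If the path is constant modulo a closed ideal $J$, we can take $u-1\in M_{1+|\eta|}(J)$.

\begin{proof}
Take a finite partition of unity $(g_l)$ on $Y$ and points $y_l\in\operatorname{supp}g_l$, and put $\eta_0=\bigoplus_l\ev_{y_l}$. The column $v_s$ with entries $\mu_s(g_l)^{1/2}$ is an isometry. Let $x=\eta_0(f)v_s-v_s\mu_s(f)$. As the supports of the $g_l$ shrink, $x^*x$ tends to $\mu_s(f^*f)-\mu_s(f)^*\mu_s(f)$, uniformly in $s$. So we may assume $\|x\|<\eps$ for all $s$ and all $f\in F$.

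Choose $0=s_0<\dots<s_m=1$ with $\mu_{s_{j-1}}\approx_{F,\eps}\mu_{s_j}$, and put
$$\eta=\eta_0^{\oplus m},\qquad \mu=\mu_{s_1}\oplus\dots\oplus\mu_{s_m},\qquad V=\diag(1,v_{s_1},\dots,v_{s_m}).$$
For $i=0,1$, the maps $V$ and $V^*$ intertwine $\mu_i\oplus\mu$ and $\mu_i\oplus\eta$ to within $\eps$ on $F$. The cyclic shift $T\in M_{1+m}(\C)$ satisfies $T(\mu_0\oplus\mu)T^*\approx_{F,\eps}\mu_1\oplus\mu$. The projection $1-VV^*$ vanishes in the first coordinate and commutes with $\mu_i\oplus\eta$ to within $2\eps$ on $F$. Hence the unitary $U=VTV^*+1-VV^*$ satisfies $U(\mu_0\oplus\eta)U^*\approx_{F,5\eps}\mu_1\oplus\eta$.

Construct $U_1$ in the same way from the constant path $\mu_1$, with the same $g_l$ and $m$, and let $u=U_1^*U$. If the path is constant modulo $J$, then $U_1=U$ modulo $J$.
\end{proof}

\head{Corollary 2.4.} Let $E$ be separable, and let $\mu_t,\nu_t:C(Y)\to E$ be unital asymptotic morphisms whose restrictions have the same class in $KK(C_0(Y),E)$. Let $F\subset C(Y)$ be finite and $\eps>0$. For every large $t$ there is an evaluation $\eta$ with $\mu_t\oplus\eta\sim_{F,\eps}\nu_t\oplus\eta$.

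\begin{proof}
By 2.2(c), the restrictions are joined by a completely positive contractive homotopy in $E\otimes\K$. Fix a large $t$, compress the homotopy to $M_\ell(E)$ for a large $\ell$, and extend it unitally. The resulting path is as multiplicative as we wish on $F\cup F^*$. Its ends are as close as we wish on $F$ to $\mu_t\oplus\ev_{y_0}^{\oplus(\ell-1)}$ and $\nu_t\oplus\ev_{y_0}^{\oplus(\ell-1)}$. Apply Lemma 2.3.
\end{proof}

The following lemma plays the role of Gong's bound on spectral multiplicity [G, \S2]. General position for Hermitian matrices is a standard tool; see [V, Lemma 3.4] for a recent use. Here we apply it inside a commutant, so that all coordinates can be perturbed together.

\head{Lemma 2.5.} Let $Y$ be a complex, $G\subset C(Y)$ finite and $\eps>0$. There are a finite set $S\subset Y$ and an integer $C$ with the following property. For every unital homomorphism $\Phi$ from $C(Y)$ to a block $E$, there are a unital homomorphism $\Phi'\approx_{G,\eps}\Phi$ and a projection $q\in E$ of rank at most $C$ such that $\Phi'(f)\in qEq$ whenever $f|_S=0$.

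\begin{proof}
The complex $Y$ is a neighbourhood retract in some $\R^s$, which we give the maximum norm. After rescaling, a retraction $r$ is defined on the closed $3$-neighbourhood $Y'$ of $Y$, and each $f\circ r$, $f\in G$, varies by less than $\eps/2$ between points of $Y'$ at distance at most $2$. Choose an integer $R$ with $Y'\subset[-R,R]^s$, and put
$$S=r\bigl(Y'\cap(\Z+\tfrac12)^s\bigr),\qquad C=ds(2R+1)+d .$$
Let $W$ be the spectrum of $E$, and let $h=(h_1,\dots,h_s)$ be the images under $\Phi$ of the coordinate functions.

\textbf{Step 1.} At each point of $W$ the joint spectrum of $h$ is finite. The spectral projections for small disjoint balls about its points are continuous nearby. So $W$ is covered by the interiors of finitely many compact sets $K_v$ with the following property. Over a neighbourhood of $K_v$ there are continuous spectral projections $e_{v,j}$ of $h$, with sum $1$, belonging to balls of radius at most $1$ about points $x_{v,j}\in Y$. Take a partition of unity $(g_v)$ with $\operatorname{supp}g_v\subset K_v$, and set
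$$z=(z_1,\dots,z_s)=\sum_{v,j}x_{v,j}\,g_v\,e_{v,j}.$$
The $z_i$ and $h_i$ all commute, and $\|z_i-h_i\|\le1$. Let $\mathcal D$ be the real Banach space of self-adjoint $b\in E$ such that $b(w)$ commutes with $e_{v,j}(w)$ whenever $w\in K_v$. It contains $1$ and the $z_i$, and its elements commute with the $z_i$.

\textbf{Step 2.} We claim that the $b\in\mathcal D$ with $\dim\ker b(w)\le d$ for all $w$ form a dense $G_\delta$ set.

Put $V(w)=\{v:w\in K_v\}$. Each $w_0$ has an open neighbourhood $U$ on which $V(w)\subset V(w_0)$ and over which the commuting projections $e_{v,j}$, $v\in V(w_0)$, split the underlying bundle into trivial summands. Hermitian functions which are block diagonal for this splitting and have compact support in $U$ belong to $\mathcal D$. Conversely, elements of $\mathcal D$ are block diagonal on a compact set $K\subset U$ on which $V(w)=V(w_0)$. The level sets of $V$ are locally closed, so $W$ is a countable union of such sets $K$.

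The block diagonal Hermitian matrices whose blocks have nullities $k_1,k_2,\dots$ form a submanifold of codimension $\sum k_l^2\ge\sum k_l$. Those of total nullity greater than $d$ therefore form a closed set which is a finite union of submanifolds of codimension greater than $d$. As $\dim W\le d$, an arbitrarily small perturbation of $b|_K$ misses this set: make it piecewise linear and translate it. The perturbation extends to a small element of $\mathcal D$ supported in $U$. So the condition is open and dense over each $K$, and Baire's theorem proves the claim.

\textbf{Step 3.} By the claim there is $a\in\mathcal D$ with $\|a\|<1$ such that the commuting elements $h_i'=z_i+a$ satisfy $\dim\ker(h_i'(w)-c)\le d$ for all $i$, all $w$ and all integers $c\in[-R,R]$. By compactness there is $\rho\in(0,\frac12)$ such that each $h_i'(w)$ has at most $d$ eigenvalues in each $[c-\rho,c+\rho]$. Let $\sigma:\R\to\R$ be continuous and nondecreasing, fix the integers, and equal $c+\frac12$ on $[c+\rho,c+1-\rho]$ for $c\in\Z$. Define
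$$\Phi'(f)=(f\circ r)(\sigma(h_1'),\dots,\sigma(h_s')).$$
The tuple $z$ commutes with $h$ and with $h'$, and $\|\sigma(h_i')-z_i\|\le2$. Hence $\Phi'$ is well defined, and for $f\in G$ both $\Phi(f)$ and $\Phi'(f)$ are within $\eps/2$ of $(f\circ r)(z)$.

Let $\chi\ge0$ be continuous on $\R^s$ and nonzero exactly where every coordinate has distance greater than $\rho$ from $\Z$. Then $\chi(h')$ has nullity at most $C-d$ everywhere, and $\Phi'(f)\chi(h')=0$ if $f|_S=0$. If $\rank1_E\le C$, take $q=1$. Otherwise 2.2(a) gives a projection $1-q$ of rank $\rank1_E-C$ in the hereditary subalgebra generated by $\chi(h')$.
\end{proof}

We can now prove our substitute for the decomposition theorem of [G].

\head{Proposition 2.6.} Let $Y$ be a complex, $G\subset C(Y)$ finite and $\eps>0$. There are evaluations $\eta_1,\eta_2$ and an integer $C$ with the following property. For every unital homomorphism $\Phi$ from $C(Y)$ to a block $E$, there are a projection $q\in E$ of rank at most $C$, a unital homomorphism $\Theta:C(Y)\to qEq$, and a unital homomorphism $\Xi:C(Y)\to E$ which factors through $C[0,1]$, such that
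$$\Phi\oplus(\eta_1\otimes q)\ \sim_{G,\eps}\ \Xi\oplus\Theta\oplus(\eta_2\otimes q).$$

\begin{proof}
Take $S$ and $C$ from Lemma 2.5 for $G$ and $\eps/2$. Choose a path $\gamma:[0,1]\to Y$ which starts at $y_0$ and passes through $S$, and a continuous $g:Y\to[0,1]$ with $\gamma(g(x))=x$ for $x\in S$. Put $\kappa_t(y)=\gamma(tg(y))$. By homotopy extension there is a homotopy $\tau_t:Y\to Y$ with $\tau_0=\id$ and $\tau_t|_S=\kappa_{1-t}|_S$. In particular $\tau_1(S)=\{y_0\}$. Consider the homotopy of homomorphisms $C(Y)\to M_2(C(Y))$
$$\id\oplus\ev_{y_0}\ \simeq\ \tau_1^*\oplus\ev_{y_0}\ \simeq\ \ev_{y_0}\oplus\tau_1^*\ \simeq\ \kappa_1^*\oplus\tau_1^*,$$
whose three stages are given by $\tau_t$, a rotation, and $\kappa_t$. Regard it as a map from $Y\times[0,1]$ to $\operatorname{Hom}(C(Y),M_2(\C))$. At a point of $S$ the second stage is stationary and the third retraces the first, so the resulting loop is null-homotopic. By homotopy extension again, there is a homotopy with the same ends which is stationary on $S$.

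Apply Lemma 2.3, with $J$ the ideal of functions vanishing on $S$. We get an evaluation $\eta_2$ and a unitary $u\in M_\bullet(C(Y))$, equal to $1$ on $S$, such that with $\eta_1=\ev_{y_0}\oplus\eta_2$,
\begin{equation}
u(\id\oplus\eta_1)u^*\approx_{G,\eps/2}\kappa_1^*\oplus\tau_1^*\oplus\eta_2 .
\end{equation}
None of this depends on $\Phi$.

Given $\Phi$, take $\Phi'$ and $q$ from Lemma 2.5, and apply $\Phi'$ to (1). The entries of $\Phi'(u)-1$ lie in $qEq$, and so does $\Phi'(f\circ\tau_1)-f(y_0)$ for every $f$. Thus $\diag(1,q,\dots,q)$ commutes with $\Phi'(u)$ and with both sides. Cutting down by this projection gives the result, with $\Xi(f)=\Phi'(f\circ\gamma\circ g)$ and $\Theta(f)=q\Phi'(f\circ\tau_1)$.
\end{proof}

We turn to part (2). The use of the circle in the next lemma follows [J, 2.10--2.11].

\head{Lemma 2.7.} Let $Z$ be a complex with $\dim Z\le2$ and $H^2(Z)$ finite. Let $E=C(Y)$ for a complex $Y$, or let $E\in\B$. Then every element of $KK(C_0(Z),E)$ is the class of a homomorphism $C_0(Z)\to M_\bullet(E)$.

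\begin{proof}
The group $K_0(C_0(Z))=H^2(Z)$ is finite and $K_1(C_0(Z))=H^1(Z)$ is free. Hence $KK(C_0(Z),\C)=0$, and 2.2(d) settles the case $E=C(Y)$. It remains to treat $E=I_k$. When $K_0(E)=\Z$, the UCT reads
$$0\to\operatorname{Ext}(H^2(Z),K_1(E))\to KK(C_0(Z),E)\to\operatorname{Hom}(H^1(Z),K_1(E))\to0 .$$
A unitary generating $K_1(I_k)$ gives a homomorphism $C(S^1)\to M_\bullet(I_k)$ which is onto on both outer terms, and hence on the middle one. So this case follows from the case $E=C(S^1)$.
\end{proof}

For a unital algebra $B$, let $\widetilde B$ be the unitization of $B\otimes\K$. The subalgebras $\widetilde B_\ell=M_\ell(B)+\C1\cong M_\ell(B)\oplus\C$ increase, have dense union, and are $KK$-equivalent to $\widetilde B$ by inclusion. The passage to subcomplexes below is as in [GJLP1, Lemma 2.8].

\head{Lemma 2.8.} Let $B,D\in\B$, let $\alpha:D\to M_N(C(Y))$ be a homomorphism, and let $\beta_t:C(Y)\to\widetilde B$ be a unital completely positive asymptotic morphism. Let $H\subset D$ be finite and $\eps>0$. For every large $t$ there are an evaluation $\eta$, an integer $\ell$ and a homomorphism $\psi:D\to M_{N(1+|\eta|)}(\widetilde B_\ell)$ such that $(\beta_t\oplus\eta)\alpha\approx_{H,3\eps}\psi$.

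\begin{proof}
Adding a summand $\C$ to $D$, we may assume $\alpha$ is unital. In each summand $M_r(C(T_{II,k}))$ of $D$, triangulate $T_{II,k}$ so finely that the elements of $H$ vary by less than $\eps$ on each simplex. Keep only the closed simplices which meet the spectrum of $\alpha$. Then $\alpha$ factors through the resulting quotient of $D$. So we may assume $D=\bigoplus_iM_{r_i}(D_i)$, where each $D_i$ is either semiprojective or equal to $C(Z)$ for a connected subcomplex $Z$ of some $T_{II,k}$. In the second case $H^2(Z)$ is a quotient of $\Z/k$, and
\begin{itemize}
\item[$(*)$] every irreducible representation of $M_{r_i}(D_i)$ is within $\eps$ on $H$ of a subrepresentation of $\ev_y\alpha$, for some $y\in Y$.
\end{itemize}

On $\bigoplus_iM_{r_i}(\C)$, the maps $\beta_t\alpha$ are asymptotic to a path of homomorphisms. Such a path is conjugate, by a path of unitaries, to a fixed homomorphism into some $M_N(\widetilde B_\ell)$. After this conjugation, $\beta_t\alpha$ is asymptotic to $\bigoplus_i\id_{M_{r_i}}\otimes\mu^i_t$, where the $\mu^i_t:D_i\to p_iM_N(\widetilde B)p_i$ are unital asymptotic morphisms and $p_i\in M_N(\widetilde B_\ell)$.

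If $D_i$ is semiprojective and $t$ is large, then $\mu_t^i$ is close to a homomorphism into matrices over some $\widetilde B_\ell$, by 2.2(b). Suppose $D_i=C(Z)$, with base point $z_0$. By Lemma 2.7, the class of $\mu^i_t$ on $C_0(Z)$ is that of a homomorphism into $M_L(\widetilde B_1)$ for some $L\ge N$. Let $\nu$ be its unital extension. By Corollary 2.4, for large $t$ there is an evaluation $\zeta$ such that
$$\mu_t^i\oplus(\ev_{z_0}\otimes(1_L-p_i))\oplus\zeta\ \sim\ \nu\oplus\zeta$$
on any prescribed finite set and to any prescribed tolerance. Add $\ev_{z_0}\otimes p_i$ to both sides. The left side becomes $\mu_t^i$ plus an evaluation, and the right side is a homomorphism into matrices over $\widetilde B_\ell$.

Summing over $i$, we get $\beta_t\alpha\oplus\rho\sim_{H,\eps}\psi_0$. Here $\rho$ is a finite sum of representations as in $(*)$, and $\psi_0$ is a homomorphism into matrices over some $\widetilde B_\ell$. By $(*)$ there are an evaluation $\eta$ and a representation $\rho'$ with $\eta\alpha\sim_{H,\eps}\rho\oplus\rho'$. Hence $(\beta_t\oplus\eta)\alpha\sim_{H,2\eps}\psi_0\oplus\rho'$. After increasing $\ell$, the implementing partial isometry can be approximated by one over $\widetilde B_\ell$ between the same projections. Conjugating $\psi_0\oplus\rho'$ by it gives $\psi$.
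\end{proof}

The first relation in the next proposition is of the kind used for real rank zero algebras in [D], [DG] and [EGS, 2.15]. The second is what allows the resulting algebras to be assembled into an inductive system.

\head{Proposition 2.9.} Let $Y$ be a complex, $D\in\B$, and $\alpha:D\to M_N(C(Y))$ a homomorphism. Let $G\subset C(Y)$ and $H\subset D$ be finite and $\eps>0$. There are $B\in\B$, a unital completely positive map $\beta:C(Y)\to B$, an evaluation $\eta_0$, and homomorphisms $\iota:B\to M_{1+|\eta_0|}(C(Y))$ and $\psi:D\to M_N(B)$ such that
$$\iota\beta\approx_{G,\eps}\id\oplus\eta_0,\qquad\beta\alpha\approx_{H,\eps}\psi .$$

\begin{proof}
Write $K_0(C(Y))$ and $K_1(C(Y))$ as finite direct sums of cyclic groups. We can arrange that the infinite cyclic summands of $K_0$ are generated by projections, by taking $[1]$ as one generator and adding multiples of it to the others. To a summand $\Z$ or $\Z/k$ of $K_0$ assign the algebra $\C$ or $C_0(T_{II,k})$. To a summand $\Z$ or $\Z/k$ of $K_1$ assign $C_0(S^1)$ or $I_k^0$. By the UCT, 2.2(c) and Lemma 2.7, each of these algebras has a homomorphism into $M_\bullet(C(Y))$ which maps its $K$-theory isomorphically onto the given summand. The direct sum of these homomorphisms is a $KK$-equivalence, by the UCT. Adjoining a unit to each summand, we obtain $B'\in\B$ and a unital homomorphism $\iota':B'\to M_R(C(Y))$ which has a right inverse in $KK$.

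By 2.2(c) there is thus a completely positive contractive asymptotic morphism $C_0(Y)\to B'\otimes\K$ whose composite with $\iota'$ has the class of the inclusion $f\mapsto f\otimes e_{11}$ into $M_R(C(Y))\otimes\K$. Let $\beta_t:C(Y)\to\widetilde{B'}$ and $\nu:C(Y)\to\widetilde{M_R(C(Y))}$ be the unital extensions of the asymptotic morphism and of the inclusion. Corollary 2.4 and Lemma 2.8 give $t$, an evaluation $\eta$, a unitary $u$ and a homomorphism $\psi'$ into matrices over $\widetilde{B'}_\ell$ with
$$u\,\iota'(\beta_t\oplus\eta)\,u^*\approx_{G,\eps}\nu\oplus\eta,\qquad(\beta_t\oplus\eta)\alpha\approx_{H,\eps}\psi' .$$
One $\eta$ serves for both, since both relations survive an enlargement of $\eta$. Increasing $\ell$ and perturbing $u$, we may assume that $u$ is a matrix over $M_{\ell R}(C(Y))+\C1$.

Now compress every entry by the unit of $M_\ell(B')$, or by its image under $\iota'$. These projections commute with $\psi'$ and with $u$ respectively. The map $\nu\oplus\eta$ becomes $\id\oplus\eta_0$ for an evaluation $\eta_0$. Take $B=M_{\ell(1+|\eta|)}(B')$, and let $\beta$, $\psi$ and $\iota$ be the compressions of $\beta_t\oplus\eta$, $\psi'$ and $u\iota'u^*$.
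\end{proof}

For the rest of this section, $A=\lim(A_n,\phi_{n,m})$ has the ideal property, and $A_n^i=M_{[n,i]}(C(X_{n,i}))$, where the $X_{n,i}$ are complexes of dimension at most $d$. A nonzero partial map $\phi^{i,j}_{n,m}:A_n^i\to A_m^j$ is the matrix amplification of a unital homomorphism $\Phi$ from $C(X_{n,i})$ to a block. Write $\Sp\Phi_w$ for the finite set of points occurring in $\ev_w\Phi$. Call $\Phi$, and the partial map, \emph{$\delta$-uniform} if for all $w,w'$ every point of $\Sp\Phi_w$ has distance less than $\delta$ from $\Sp\Phi_{w'}$. The next lemma is a version of Pasnicu's dichotomy ([Pa]; see [GJLP2, 2.19--2.20]).

\head{Lemma 2.10.} (a) Given $n$ and $\delta>0$, all nonzero partial maps of $\phi_{n,m}$ are $\delta$-uniform when $m$ is large.

(b) Let $Y$ be a complex, $G\subset C(Y)$ finite, $\eps>0$, and $K$ a positive integer. There is $\delta>0$ with the following property. Every $\delta$-uniform unital homomorphism $\Phi$ from $C(Y)$ to a block is within $\eps$ on $G$ of a homomorphism which either has finite dimensional range or has the form $\Phi_1\oplus(\ev_y\otimes e)$, with $e$ a trivial projection of rank $K$.

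\begin{proof}
(a) Cover each $X_{n,i}$ by finitely many sets $\{g=1\}$, where $g$ is continuous, $0\le g\le1$, and $\operatorname{supp}g$ has diameter less than $\delta$. Regard $g$ as a central element of $A_n^i$. Let $J_m\subset A_m$ and $J\subset A$ be the ideals generated by its images. Then $J=\lim J_m$ is generated by projections, and each of them is equivalent to one coming from some $J_m$. So for large $m$, the element $\phi_{n,m}(g)$ has distance less than $1$ from the ideal generated by the projections of $J_m$. Since the $X_{m,j}$ are connected, that ideal is a sum of summands $A_m^j$. Thus in each $A_m^j$ the image of $g$ either has norm less than $1$ or vanishes nowhere. Consequently, if some $\Sp\Phi_w$ meets $\{g=1\}$, then every $\Sp\Phi_{w'}$ meets $\operatorname{supp}g$.

(b) Choose $\rho>0$ so small that the elements of $G$ vary by less than $\eps$ on sets of diameter less than $\rho$. As $Y$ is a neighbourhood retract, we may also assume that each $\rho$-ball is collapsed to its centre by a map $c:Y\to Y$ with $c^*\approx_{G,\eps}\id$. Put $\delta=\rho/(4(K+d))$, and consider the compact set $\Sigma=\bigcup_w\Sp\Phi_w$.

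If all components of $\Sigma$ have diameter less than $\rho$, then $\Sigma$ has a finite clopen partition into sets of diameter less than $\rho$. This gives the first alternative. Otherwise take $y$ in a component of diameter at least $\rho$. That component has points at distances $2l\delta$ from $y$, for $0\le l<K+d$. The open $\delta$-balls about them are disjoint, lie in the $\rho$-ball about $y$, and meet every $\Sp\Phi_w$. So if $g\ge0$ is nonzero exactly on this open $\rho$-ball, then $\Phi(g)$ has rank at least $K+d$ everywhere. By 2.2(a), its hereditary subalgebra contains a trivial projection $e$ of rank $K$. With $c$ collapsing the ball, $\Phi(f\circ c)e=f(y)e$ for all $f$. Hence $\Phi c^*$ has the second form.
\end{proof}

\head{Theorem 2.11.} Let $D\in\B$, let $\alpha:D\to A_n$ be a homomorphism, let $H\subset D$ and $F\subset A_n$ be finite, and let $\eps>0$. There is a diagram
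$$\xymatrix{A_n\ar[rr]^{\phi_{n,m'}}\ar[drr]^{\beta}&&A_{m'}\\ D\ar[u]^{\alpha}\ar[rr]_{\psi}&&B\ar[u]_{\alpha'}}$$
in which $m'>n$, $B\in\B$, $\beta$ is a linear contraction, $\psi$ and $\alpha'$ are homomorphisms, and
$$\beta\alpha\approx_{H,\eps}\psi,\qquad\alpha'\beta\approx_{F,4\eps}\phi_{n,m'} .$$

\begin{proof}
\textbf{Step 1.} Choose $\delta$ so that the elements of $F$ vary by less than $\eps$ between points at distance less than $\delta$. Take $m>n$ from Lemma 2.10(a). Fix a summand $A_m^j=M_N(C(Y))$, and let $\phi:A_n\to A_m^j$ be the corresponding component of $\phi_{n,m}$.

For $y'\in Y$, the representation $\ev_{y'}\phi$ has at most $N$ irreducible summands. Among these we count one-dimensional zero representations, whose number is independent of $y'$. Each summand is within $\eps$ on $F$ of a summand of $\ev_y\phi$, for any $y\in Y$. So for every evaluation $\eta$ on $C(Y)$ and every $y$, there is a representation $\rho$ of $A_n$ with
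\begin{equation}
(\ev_y\phi)^{\oplus N|\eta|}\sim_{F,\eps}\eta\phi\oplus\rho .
\end{equation}

\textbf{Step 2.} Let $G\subset C(Y)$ be the set of matrix entries of the elements of $\phi(F)$. An approximation within $\eps/N$ on $G$ becomes one within $\eps$ on $F$ after composition with $\phi$. Proposition 2.9, applied to $\phi\alpha$, $G$, $H$ and $\eps/N$, gives $B_0$, $\beta_0$, $\eta_0$, $\iota$ and $\psi_0$. Proposition 2.6, applied to $G$ and $\eps/N$, gives $\eta_1$, $\eta_2$ and $C$. Put
$$\eta=\eta_1\oplus\eta_0,\qquad K=N|\eta|(C+d).$$
By Lemma 2.10(a), there is $m'>m$ such that, for every $j$, the conclusion of Lemma 2.10(b) for $G$, $\eps/N$ and $K$ applies to all nonzero partial maps $\phi^{j,j'}_{m,m'}$.

\textbf{Step 3.} Fix such a partial map, given by $\Phi$. In the first alternative of Lemma 2.10(b), $\Phi\phi$ is within $\eps$ on $F$ of a homomorphism $\lambda$ with finite dimensional range.

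In the second alternative, apply Proposition 2.6 to $\Phi_1$, obtaining $q$, $\Theta$ and $\Xi$. By 2.2(a), $q$ is equivalent to a subprojection of $1_{C+d}$. We use in turn Lemma 2.10(b), relation (2) tensored with $1_{C+d}$, Proposition 2.6 and Proposition 2.9:
\begin{align*}
\Phi\phi\ &\sim_{F,\eps}\ \Phi_1\phi\oplus(\ev_y\phi\otimes1_K)\\
&\sim_{F,\eps}\ \Phi_1\phi\oplus(\eta_1\phi\otimes q)\oplus(\eta_0\phi\otimes q)\oplus\lambda'\\
&\sim_{F,\eps}\ \Xi\phi\oplus\Theta(\id\oplus\eta_0)\phi\oplus\lambda\\
&\sim_{F,\eps}\ \Xi\phi\oplus\Theta\iota\beta_0\phi\oplus\lambda .
\end{align*}
Here $\lambda'$ and $\lambda=\lambda'\oplus(\eta_2\phi\otimes q)$ are homomorphisms with finite dimensional range. Write $\Xi=\Xi_2\Xi_1$ with $\Xi_1:C(Y)\to C[0,1]$, and put
$$B^{j,j'}=M_N(C[0,1])\oplus M_N(B_0)\oplus\lambda(A_n),$$
$$\beta^{j,j'}=(\Xi_1\phi,\ \beta_0\phi,\ \lambda),\qquad\psi^{j,j'}=(\Xi_1\phi\alpha,\ \psi_0,\ \lambda\alpha).$$
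Let $\alpha^{j,j'}$ be the direct sum of $\Xi_2$, $\Theta\iota$ and the inclusion of $\lambda(A_n)$. Conjugate it, by the partial isometry from the chain above, into the corner of $A_{m'}^{j'}$ given by $\phi^{j,j'}_{m,m'}(1)$. In the first alternative, keep only the third summand. In either case
$$\beta^{j,j'}\alpha\approx_{H,\eps}\psi^{j,j'},\qquad\alpha^{j,j'}\beta^{j,j'}\approx_{F,4\eps}\phi^{j,j'}_{m,m'}\phi .$$
The corners for different pairs $(j,j')$ are orthogonal, so the direct sums over all pairs have the required properties.
\end{proof}

\bigskip
\noindent\textbf{\S3. Proof of the main theorem}
\medskip

The following statement includes Theorem 3.1 of [J], in which the spaces are taken from a list of complexes of dimension at most three.

\head{Theorem 3.1.} Let $A=\lim(A_n=\bigoplus_iM_{[n,i]}(C(X_{n,i})),\phi_{n,m})$, where the $X_{n,i}$ are connected finite simplicial complexes of bounded dimension. If $A$ has the ideal property, then $A$ is an inductive limit of algebras in $\B$.

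\begin{proof}
We use Elliott's approximate intertwining. Start with $n(1)=1$, $B_1=\C$ and $\alpha_1=0$. Given $\alpha_k:B_k\to A_{n(k)}$, fix dense sequences in $B_k$ and $A_{n(k)}$, and choose finite sets as follows.
\begin{itemize}
\item $H_k\subset B_k$ contains $\psi_{k-1,k}(H_{k-1})$, $\beta_{k-1}(F_{k-1})$, and the images of the first $k$ terms of the sequences in $B_1,\dots,B_k$.
\item $F_k\subset A_{n(k)}$ contains $\alpha_k(H_k)$, the image of $F_{k-1}$, and the images of the first $k$ terms of the sequences in $A_{n(1)},\dots,A_{n(k)}$.
\end{itemize}
Theorem 2.11 gives $n(k+1)$, $B_{k+1}\in\B$, a linear contraction $\beta_k$, and homomorphisms $\psi_{k,k+1}$ and $\alpha_{k+1}$ with
\begin{equation}
\beta_k\alpha_k\approx_{H_k,2^{-k}}\psi_{k,k+1},\qquad\alpha_{k+1}\beta_k\approx_{F_k,2^{-k}}\phi_{n(k),n(k+1)} .
\end{equation}
Hence $\alpha_{k+1}\psi_{k,k+1}$ is within $2^{1-k}$ of $\phi_{n(k),n(k+1)}\alpha_k$ on $H_k$. Summing these errors gives
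\begin{equation}
\alpha_l\psi_{k,l}\approx_{H_k,2^{2-k}}\phi_{n(k),n(l)}\alpha_k\qquad(l\ge k).
\end{equation}
Let $B=\lim(B_k,\psi_{k,l})$. The images of the $H_k$ in $B$, and of the $F_k$ in $A$, increase and have dense unions. By (4), the formula
$$\alpha_\infty(\psi_{k,\infty}(b))=\lim_l\phi_{n(l),\infty}\alpha_l\psi_{k,l}(b)$$
defines a homomorphism $\alpha_\infty:B\to A$.

For $f\in F_k$, (3) and (4) show that $\alpha_\infty\psi_{k+1,\infty}\beta_k(f)$ is within $3\cdot2^{-k}$ of $\phi_{n(k),\infty}(f)$. So $\alpha_\infty$ is onto. For $b\in H_k$ and $l\ge k$, since $\beta_l$ is contractive,
$$\|\psi_{k,l+1}(b)\|\le\|\alpha_l\psi_{k,l}(b)\|+2^{-l}\le\|\phi_{n(k),n(l)}\alpha_k(b)\|+2^{2-k}+2^{-l}.$$
Letting $l\to\infty$ and using (4) again, we get $\|\psi_{k,\infty}(b)\|\le\|\alpha_\infty\psi_{k,\infty}(b)\|+2^{3-k}$. So $\alpha_\infty$ is isometric.
\end{proof}

The general form of the theorem follows by the usual changes of presentation, as in [GJLP2, 2.5 and 2.7].

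\head{Theorem 3.2.} Let $A$ be an $AH$ algebra with the ideal property and no dimension growth. Then $A$ is an inductive limit of finite direct sums of algebras $M_l(I_k)$ and $QM_l(C(Y))Q$, where $Q$ is a projection and $Y$ is a point, $[0,1]$, $S^1$ or some $T_{II,k}$.

\begin{proof}
The spaces in an $AH$ system can be replaced by connected finite simplicial complexes without raising the bound on dimension ([Bla, 2.3], [EGL, Theorem 2.1]). By the dilation lemma ([EG, 2.13]; see [G, 1.3.3]), each $A_n$ is then a full corner in a direct sum $A_n'$ of full matrix algebras over the same spaces, and the connecting maps extend to the $A_n'$. So $A$ is a full hereditary subalgebra of $A'=\lim A_n'$. It is the closure of $\bigcup_np_nA'p_n$, where $p_n$ is the image of $1_{A_n}$. Each ideal of $A'$ is generated by its intersection with $A$, so $A'$ has the ideal property. By Theorem 3.1, $A'=\lim B_k$ with $B_k\in\B$.

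We choose projections $q_n\in B_{k(n)}$, increasing under the connecting maps, and unitaries $u_n$ in the unitization of $A'$, with $u_nq_nu_n^*=p_n$ and $u_{n+1}q_n=u_nq_n$. Start from $p_0=q_0=0$ and $u_0=1$. Given $q_n$ and $u_n$, the projection $u_n^*(p_{n+1}-p_n)u_n$ is orthogonal to $q_n$. It therefore equals $wew^*$, where $e$ is a projection in a later $B_k$ orthogonal to $q_n$, and $w$ is a unitary with $wq_n=q_n$. Put $q_{n+1}=q_n+e$ and $u_{n+1}=u_nw$.

It follows that $A\cong\lim q_nB_{k(n)}q_n$. A nonzero corner of $M_l(I_k)$ is isomorphic to some $M_{l'}(I_k)$, so these algebras have the stated form.
\end{proof}

\bigskip
\noindent\textbf{References}
\small
\begin{description}
\item[{[Bla]}] B. Blackadar, Matricial and ultramatricial topology, in \emph{Operator Algebras, Mathematical Physics, and Low Dimensional Topology}, A K Peters, 1993, 11--38.
\item[{[D]}] M. Dadarlat, Reduction to dimension three of local spectra of real rank zero $C^*$-algebras, J. Reine Angew. Math. 460 (1995), 189--212.
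\item[{[DG]}] M. Dadarlat and G. Gong, A classification result for approximately homogeneous $C^*$-algebras of real rank zero, Geom. Funct. Anal. 7 (1997), 646--711.
\item[{[DL]}] M. Dadarlat and T. A. Loring, $K$-homology, asymptotic representations, and unsuspended $E$-theory, J. Funct. Anal. 126 (1994), 367--383.
\item[{[DN]}] M. Dadarlat and A. N\'emethi, Shape theory and (connective) $K$-theory, J. Operator Theory 23 (1990), 207--291.
\item[{[DNNP]}] M. Dadarlat, G. Nagy, A. N\'emethi and C. Pasnicu, Reduction of topological stable rank in inductive limits of $C^*$-algebras, Pacific J. Math. 153 (1992), 267--276.
\item[{[EG]}] G. A. Elliott and G. Gong, On the classification of $C^*$-algebras of real rank zero, II, Ann. of Math. 144 (1996), 497--610.
\item[{[EGL]}] G. A. Elliott, G. Gong and L. Li, Injectivity of the connecting maps in $AH$ inductive limit systems, Canad. Math. Bull. 48 (2005), 50--68.
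\item[{[EGS]}] G. A. Elliott, G. Gong and H. Su, On the classification of $C^*$-algebras of real rank zero, IV: Reduction to local spectrum of dimension two, Fields Inst. Commun. 20 (1998), 73--95.
\item[{[ELP]}] S. Eilers, T. A. Loring and G. K. Pedersen, Stability of anticommutation relations: an application of noncommutative CW complexes, J. Reine Angew. Math. 499 (1998), 101--143.
\item[{[G]}] G. Gong, On the classification of simple inductive limit $C^*$-algebras, I: The reduction theorem, Doc. Math. 7 (2002), 255--461.
\item[{[GJL]}] G. Gong, C. Jiang and L. Li, A classification of inductive limit $C^*$-algebras with ideal property, arXiv:1607.07581.
\item[{[GJLP1]}] G. Gong, C. Jiang, L. Li and C. Pasnicu, $A\mathbb T$ structure of $AH$ algebras with the ideal property and torsion free $K$-theory, J. Funct. Anal. 258 (2010), 2119--2143.
\item[{[GJLP2]}] G. Gong, C. Jiang, L. Li and C. Pasnicu, A reduction theorem for $AH$ algebras with the ideal property, arXiv:1607.07575.
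\item[{[J]}] C. Jiang, Reduction to dimension two of local spectrum for $AH$ algebra with ideal property, arXiv:1607.07578.
\item[{[Li]}] L. Li, Reduction to dimension two of local spectrum for simple $AH$ algebras, J. Ramanujan Math. Soc. 21 (2006), 365--390.
\item[{[Pa]}] C. Pasnicu, Shape equivalence, nonstable $K$-theory and $AH$ algebras, Pacific J. Math. 192 (2000), 159--182.
\item[{[RS]}] J. Rosenberg and C. Schochet, The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor, Duke Math. J. 55 (1987), 431--474.
\item[{[S]}] G. Segal, $K$-homology theory and algebraic $K$-theory, Lecture Notes in Math. 575, Springer, 1977, 113--127.
\item[{[T]}] A. S. Toms, Comparison theory and smooth minimal $C^*$-dynamics, Comm. Math. Phys. 289 (2009), 401--433.
\item[{[V]}] A. Vaccaro, Stable rank one, tracial local homogeneity and uniform property $\Gamma$, arXiv:2604.24682.
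\end{description}

\end{document}
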